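\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{kor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\As}{\mathrm{Ass}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\begin{document}

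\title[Controlled chains and the Novikov conjecture]{Controlled chains and the failure of the Novikov conjecture for CP-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate to every graph a chain complex whose cells may grow exponentially with their dimension, and use it to construct new equivariant coarse homology theories. One of them gives a CP-functor for the first Grigorchuk group whose assembly map is not rationally injective. Another has a coarse assembly map which is not surjective on a space of subexponential growth. Thus the axiomatic injectivity results of Bunke, Engel, Kasprowski and Winges cannot be extended to amenable groups, and the geometric theorem on which they rest cannot be extended to property~A.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the range of the axiomatic approach to the Novikov conjecture. Let $G$ be a group, and let $M\colon G\Orb\to\bM$ be a functor from its orbit category to a cocomplete $\infty$-category. The assembly map for the family of finite subgroups is the canonical morphism
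\begin{equation}\label{ass}
\As_{\Fin,M}\colon \colim_{G_{\Fin}\Orb}M\to M(*)\ .
\end{equation}

Bunke, Engel, Kasprowski and Winges \cite{desc} showed that \eqref{ass} has a left inverse for a large class of groups as soon as $M$ is a \emph{CP-functor}. This means that $M$ comes from an equivariant coarse homology theory with certain formal properties. Their theorem axiomatises arguments from \cite{CP,BR,RTY,Kas}. Its hypotheses on the group are a finiteness condition on classifying spaces and an equivariant form of finite decomposition complexity \cite{GTY}. The CP-condition was verified for the algebraic $K$-theory of left-exact $\infty$-categories by Bunke, Cisinski, Kasprowski and Winges \cite{BCKW}, and for topological $K$-theory by Bunke and Engel \cite{BEtop}.

For topological $K$-theory much more is true. The Baum--Connes assembly map is bijective for all amenable groups \cite{HK} and injective for all exact groups \cite{Hig,Yu00}. The problem of finding algebraic counterparts is pointed out in \cite[Sec.~2]{Bar}. One would like to derive the injectivity from the CP-condition alone, since by \cite{BCKW} this would prove the $K$-theoretic Novikov conjecture for all these groups and all coefficients at once. We show that this is impossible, already for a group of intermediate growth.

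In Section~\ref{intro1} we state the result for groups, and in Section~\ref{intro2} its counterpart for metric spaces. Section~\ref{intro3} outlines the construction.

\subsection{Functors on the orbit category and failure of injectivity}\label{intro1}

We use the notation of \cite{BCKW}. In particular, $G\BC$ is the category of $G$-bornological coarse spaces, $G_{can,min}$ is the group with its canonical coarse structure and the bornology of finite subsets, and $S_{min,max}$ is a $G$-set with the minimal coarse structure and the maximal bornology. For a field $k$ we write $\bD(k)$ for its derived $\infty$-category.

\begin{ddd}[{\cite[Def.~1.8]{desc}}]
The functor $M$ is a CP-functor if the following conditions hold:
\begin{enumerate}
\item $\bM$ is stable, complete, cocomplete and compactly generated.
\item There is a strongly additive and continuous equivariant coarse homology theory with transfers $E\colon G\BC\to\bM$ such that
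$M\simeq E(G_{can,min}\otimes(-)_{min,max})$.
\end{enumerate}
It is hereditary if its restriction to the orbit category of every quotient of $G$ is a CP-functor.
\end{ddd}

Let $G$ be a group with a subgroup $K$.

\begin{theorem}\label{mainA}
Assume:
\begin{enumerate}
\item $K$ is infinite and finitely generated.
\item There is an injective homomorphism $K\times K\to K$.
\end{enumerate}
Then there is a CP-functor $M\colon G\Orb\to\bD(\Q)$ with the following properties:
\begin{enumerate}
\item[(a)] The restriction of $M$ to $G_{\Fin}\Orb$ is the constant functor with value $\Q$. Hence the homology of the domain of $\As_{\Fin,M}$ is $H_*(G;\Q)$.
\item[(b)] The map $\As_{\Fin,M}$ vanishes on $H_0(G;\Q)\cong\Q$.
\end{enumerate}
If $G$ is simple, then $M$ is hereditary.
\end{theorem}

\begin{ex}\label{examples}
The theorem applies to the following groups.
\begin{enumerate}
\item The first Grigorchuk group. It has subexponential growth, and it has a subgroup $K$ of index $16$ which contains a copy of $K\times K$ \cite[Ch.~VIII]{dlH}.
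\item Grigorchuk's finitely presented amenable group \cite{Gri}, which contains the preceding one.
\item Thompson's group $F$, with $K=F$. It is torsion-free and of type $FP_\infty$ \cite{BG}.
\item Some finitely generated simple amenable groups. Indeed, the first Grigorchuk group embeds into the topological full group of a minimal subshift \cite{MB}. The commutator subgroup of that full group is finitely generated, simple \cite{Mat} and amenable \cite{JM}. It contains $[K,K]$, which has finite index in the torsion group $K$ from (1) and satisfies both assumptions.
\end{enumerate}
\end{ex}

\begin{kor}
There is a finitely generated amenable group with a hereditary CP-functor whose assembly map is not rationally injective.
\end{kor}

The relative assembly map from the finite to the virtually cyclic subgroups has a left inverse for every CP-functor \cite[Cor.~1.13]{desc}. So the assembly map of $M$ for the family of virtually cyclic subgroups is not injective either.

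\subsection{Coarse assembly maps and property A}\label{intro2}

The injectivity results of \cite{desc} combine a descent principle with a geometric theorem. For the trivial group, the latter says that the coarse assembly map, also called the forget-control map, is an equivalence on spaces of finite decomposition complexity. It holds for every strongly additive coarse homology theory with transfers and a compactly generated target \cite[Thm.~1.1]{fdc}; see also \cite{BE,Bun}. For topological $K$-theory, Yu \cite{Yu00} obtains the same conclusion for all spaces of bounded geometry with property~A. Our second theorem shows that Yu's theorem does not follow from the axioms.

\begin{theorem}\label{mainB}
There are a coarse homology theory $E\colon\BC\to\bD(\F_2)$ and a metric space $Y$ with the following properties:
\begin{enumerate}
\item $E$ is strong, continuous and strongly additive, and admits transfers.
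\item $Y$ is a subspace of a graph of bounded degree and uniformly subexponential growth. In particular, it has bounded geometry and property~A.
\item The coarse assembly map for $E$ and $Y$ is not surjective on homology.
\end{enumerate}
\end{theorem}

\begin{rem}
The closest earlier counterexamples concern topological $K$-theory. The examples of Yu \cite{Yu98} and of Dranishnikov, Ferry and Weinberger \cite{DFW} do not have bounded geometry, and those of Higson, Lafforgue and Skandalis \cite{HLS} use expanders. The recent preprints \cite{OA1,OA2} disprove rational injectivity of the reduced Baum--Connes assembly map and of the coarse assembly map in bounded geometry. By the theorems quoted above, no example of this kind can be an exact group or a bounded geometry space with property~A.
\end{rem}

\begin{rem}
Our results concern the axioms. The functors we construct are not given by the $K$-theory of a left-exact $\infty$-category, and we neither prove nor disprove the $K$-theoretic Novikov conjecture for any group. We also do not decide whether \eqref{ass} is injective for all CP-functors when $G$ is exact and, in addition, has a finite-dimensional classifying space for proper actions.
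\end{rem}

\subsection{Controlled chains and coarse homology theories}\label{intro3}

At a fixed scale, ordinary coarse homology is computed by a Rips complex, which is finite-dimensional in bounded geometry. In Section~\ref{sec:chains} we replace simplices by cells which may be much larger: an $n$-cell is carried by a connected union of at most $\lambda^n$ small sets, for a fixed integer $\lambda$. The complex is defined by the method of acyclic models \cite{EM}.

Two features of this bound matter. It counts small sets instead of measuring diameters, so it survives cutting a cell into pieces. Furthermore it is exponential, so the shift of degree in a Mayer--Vietoris sequence can be absorbed by a change of scale. In Section~\ref{sec:theories} we deduce that homotopy fixed points and infinite products of these complexes give coarse homology theories with all the required properties.

The second ingredient is a supply of complexes whose cohomology with compact support vanishes in a large range of degrees. The model is the theorem of Brown and Geoghegan \cite{BG} that $H^*(F;\Z F)=0$. Kropholler \cite{Kro} showed that $F$ lies outside his hierarchy of groups built from finite-dimensional actions, and Gandini \cite{Gan} proved the same for the Grigorchuk group. The Grigorchuk group has no resolution of finite type. In Section~\ref{sec:depth} we build substitutes from the embedding $K\times K\to K$, with a bound on the size of the cells which does not depend on the range of vanishing. Both theorems are proved in Section~\ref{sec:assembly}.

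\section{Chains on graphs}\label{sec:chains}

We fix a field $k$ and an integer $\lambda\ge1$, and we set $c:=4\lambda^2$.

\subsection{Models}

By a graph we mean a set with a reflexive and symmetric relation, called adjacency. A morphism is a map which preserves adjacency. Subsets and products carry the induced relation and the product relation. A clique is a set of pairwise adjacent points, and $I$ denotes the clique $\{0,1\}$. For a graph $X$ we let $X^{(c)}$ be the graph with the same points in which two points are adjacent if their distance in $X$ is at most $c$.

\begin{ddd}
An $n$-model is a finite, non-empty and connected graph which is a union of at most $\lambda^n$ cliques.
\end{ddd}

Let $\Gamma$ be an $n$-model.

\begin{lem}\label{models}\mbox{}
\begin{enumerate}
\item $\Gamma\times I$ and $\Gamma^{(c)}$ are $n$-models.
\item The diameter of $\Gamma$ is less than $2\lambda^n$.
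\item If $n\ge1$, then every connected component of every subset of $\Gamma^{(c)}$ is an $(n-1)$-model.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is clear. The second holds since a geodesic meets a clique in at most two points.

For the third, cover $\Gamma$ by $N\le\lambda^n$ non-empty cliques, and join two of them if they contain adjacent points. This gives a connected graph. Walking around a spanning tree, we list all the cliques in a sequence of length $2N-1$ whose consecutive terms are joined. We cut this sequence into at most $\lambda^{n-1}$ blocks of at most $2\lambda$ consecutive terms. The union of a block has diameter less than $4\lambda\le c$. Hence $\Gamma^{(c)}$, and therefore each of its subsets, is a union of at most $\lambda^{n-1}$ cliques.
\end{proof}

\subsection{The chain complex}

An augmented complex is a non-negatively graded complex $D$ of $k$-vector spaces with a map $D_0\to k$ which vanishes on boundaries. When we speak of cycles or of exactness in an augmented complex, we regard this map as the differential into degree $-1$.

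We define a functor $C$ from graphs to augmented complexes by induction on the degree. The space $C_0(X)$ has the points of $X$ as a basis, and the augmentation sends every point to $1$. For $n\ge1$, the space $C_n(X)$ has as a basis the triples $(\Gamma,z,\sigma)$, where $\Gamma$ is an $n$-model (taken from a set of representatives of the isomorphism classes), $z$ is a cycle in $C_{n-1}(\Gamma)$, and $\sigma\colon\Gamma\to X$ is a morphism. We set
\[
\partial(\Gamma,z,\sigma):=\sigma_*z\ ,\qquad f_*(\Gamma,z,\sigma):=(\Gamma,z,f\sigma)\ .
\]
The basis elements are called cells, and $\sigma(\Gamma)$ is called the image of the cell. We regard a point as a cell whose model has one element.

For a subset $A$ of $X$, the complex $C(A)$ is the subcomplex of $C(X)$ spanned by the cells with image in $A$. Since models are connected, $C(X)$ is the direct sum of the complexes of the components of $X$.

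\begin{lem}\label{exact}
If $\Gamma$ is an $n$-model, then $C(\Gamma)$ is exact in all degrees $\ge n-1$.
\end{lem}
\begin{proof}
The augmentation is surjective. If $m\ge\max(n,1)$, then $\Gamma$ is an $m$-model, and a cycle $z$ of degree $m-1$ is the boundary of $(\Gamma,z,\id)$.
\end{proof}

\subsection{Acyclic models}\label{sec:acyclic}

A coloured graph is a graph $X$ with a subset $Z$. A morphism $f\colon(X,Z)\to(X',Z')$ is required to satisfy $f^{-1}(Z')=Z$. We also consider $C$ as a functor on coloured graphs.

Let $D$ be a functor from graphs, or from coloured graphs, to augmented complexes.

\begin{lem}\label{acyclic}
Assume that $D(\Gamma)$ is exact in degrees $\ge n-1$ for every $n$ and every (coloured) $n$-model $\Gamma$. Then there is a natural chain map $C\to D$ preserving the augmentations, and any two such maps are naturally homotopic.
\end{lem}
\begin{proof}
We have $(\Gamma,z,\sigma)=\sigma_*(\Gamma,z,\id)$. In the coloured case, there is a unique colouring of $\Gamma$ for which $\sigma$ is a morphism. So a natural map $C_n\to D_m$ is the same as a choice of an element of $D_m(\Gamma)$ for every pair $(\Gamma,z)$ and, in the coloured case, every colouring of $\Gamma$. We make these choices by induction on $n$. For the chain map we use exactness of $D(\Gamma)$ in degree $n-1$, and for the homotopy exactness in degree~$n$.
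\end{proof}

By naturality, these maps and homotopies send a cell with image $A$ into the image of $D(A)\to D(X)$. Lemmas~\ref{models}, \ref{exact} and \ref{acyclic} have the following consequence.

\begin{kor}\label{homotopy}
The two inclusions $X\to X\times I$ induce naturally homotopic maps $C(X)\to C(X\times I)$.
\end{kor}

Let $(X,Z)$ be a coloured graph, and let $Z^+$ be the set of points at distance at most $c$ from $X\setminus Z$. We let $D(X,Z)$ be the subcomplex of $C(X^{(c)})$ spanned by the cells whose image lies in $Z$ or in $Z^+$.

\begin{prop}\label{subdivision}
The inclusion $C(X)\to C(X^{(c)})$ is naturally homotopic to a natural chain map with values in $D(X,Z)$.
\end{prop}
\begin{proof}
The functor $X\mapsto C(X^{(c)})$ satisfies the assumption of Lemma~\ref{acyclic}. It therefore suffices to show that its subfunctor $D$ does so, too. Let $(\Gamma,Z)$ be a coloured $n$-model.

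If $n\le2$, then the diameter of $\Gamma$ is at most $c$. So $Z=\Gamma$ or $Z^+=\Gamma$. In both cases $D(\Gamma,Z)=C(\Gamma^{(c)})$, which is exact since $\Gamma^{(c)}$ is a $0$-model.

Let now $n\ge3$. We consider $Z$ and $Z^+$ as subsets of $\Gamma^{(c)}$, and we have the exact sequence
\[
0\to C(Z\cap Z^+)\to C(Z)\oplus C(Z^+)\to D(\Gamma,Z)\to0\ .
\]
By Lemma~\ref{models}, all components of $Z$, $Z^+$ and $Z\cap Z^+$ are $(n-1)$-models. Since $n-2\ge1$, Lemma~\ref{exact} shows that the first two complexes have no homology in degrees $\ge n-2$. Hence the third has no homology in degrees $\ge n-1$.
\end{proof}

\section{Constructing coarse homology theories}\label{sec:theories}

In addition to $k$ and $\lambda$, we fix a group $G$, a complex $T$ of $kG$-modules, and a graded $k$-vector space $V$. The axioms verified in this section were introduced in \cite{equi,trans}; they are also recalled in \cite[Sec.~4--6]{BCKW}.

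\subsection{Locally finite chains}

Let $X$ be in $G\BC$, and let $\cU_X$ be the directed set of invariant and symmetric coarse entourages which contain the diagonal. For $U$ in $\cU_X$, the pair $(X,U)$ is a graph with a $G$-action.

A function from the set of $n$-cells of $(X,U)$ to $V_q$ is called locally finite if every bounded subset of $X$ meets the images of only finitely many cells in its support. These functions form a complex $\widehat C(X,U;V_q)$, without augmentation, and we set
\[
\widehat C(X,U):=\prod_{q\in\Z}\widehat C(X,U;V_q)[q]\ .
\]
This is a complex of $kG$-modules. It is a subcomplex of $\widehat C(X,U')$ if $U\subseteq U'$. A morphism of $G$-bornological coarse spaces is proper and controlled, so it induces a push-forward of locally finite chains.

\begin{ddd}
We define the functor $E\colon G\BC\to\bD(k)$ by
\[
E(X):=\bigcup_{U\in\cU_X}\Hom_G\bigl(T,\widehat C(X,U)\bigr)\ .
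\]
\end{ddd}

The maps and homotopies of Section~\ref{sec:acyclic} replace a cell by a finite combination of cells lying over its image. Hence they extend to locally finite chains. They are equivariant by naturality, so they induce maps and homotopies after applying $\Hom_G(T,-)$.

\subsection{Coarse invariance, flasques and excision}

\begin{prop}\label{theory}
$E$ is an equivariant coarse homology theory.
\end{prop}
\begin{proof}
We verify the four axioms.

\emph{$u$-continuity.} Let $X_U$ denote $X$ with the coarse structure generated by $U$. By definition, $E(X)$ is the directed union of its subcomplexes $E(X_U)$.

\emph{Coarse invariance.} Let $f_0,f_1\colon X\to X'$ be close morphisms. For $U$ in $\cU_X$ there is $U'$ in $\cU_{X'}$ such that $(x,i)\mapsto f_i(x)$ is a morphism of graphs $(X,U)\times I\to(X',U')$. It is proper and equivariant. By Corollary~\ref{homotopy}, the maps $E(f_0)$ and $E(f_1)$ agree on homology. Hence $E$ sends coarse equivalences to equivalences.

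\emph{Flasques.} Let $f\colon X\to X$ be an endomorphism such that $\bigcup_m(f\times f)^m(U)$ is a coarse entourage for every coarse entourage $U$, and such that every bounded set misses $f^m(X)$ for large $m$. Then $s:=\sum_{m\ge0}f^m_*$ is a well-defined endomorphism of the complex $E(X)$, and
\begin{equation}\label{swindle}
s=\id+f_*s\ .
\end{equation}
If $f$ is close to the identity, then $f_*$ is the identity on homology, and so $E(X)\simeq0$.

\emph{Excision.} Let $Z$ be an invariant subset and let $(Y_\ell)_\ell$ be a big family of invariant subsets such that $Z\cup Y_\ell=X$ for some $\ell$. We may assume this equality for all $\ell$. Let $Q(U,\ell)$ be the quotient of $\widehat C(X,U)$ by the sum of the subcomplexes of chains in $Z$ and in $Y_\ell$. The sequence
\[
0\to\widehat C(Z\cap Y_\ell,U)\to\widehat C(Z,U)\oplus\widehat C(Y_\ell,U)\to\widehat C(X,U)\to Q(U,\ell)\to0
\]
is exact. It splits equivariantly in each degree, since it comes from a partition of the cells into invariant subsets. So the total cofibre of the excision square is
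\[
\colim_{U,\ell}\Hom_G(T,Q(U,\ell))\ .
\]
Given $U$ and $\ell$, choose $\ell'\ge\ell$ with $U^c[Y_\ell]\subseteq Y_{\ell'}$. We apply Proposition~\ref{subdivision} to the graph $(X,U)$ coloured by $Z$. We have $Z^+\subseteq Y_{\ell'}$, and the homotopy sends chains in $Z$ to chains in $Z$ and chains in $Y_\ell$ to chains in $Y_\ell$. It therefore induces an equivariant null-homotopy of $Q(U,\ell)\to Q(U^c,\ell')$. Consequently the colimit is acyclic.
\end{proof}

\subsection{Strong additivity and transfers}

\begin{lem}\label{additive}
$E$ is strongly additive.
\end{lem}
\begin{proof}
Let $X$ be the free union of a family $(X_i)_i$. Then $\cU_X=\prod_i\cU_{X_i}$, and every bounded subset of $X$ meets only finitely many $X_i$. Since cells are connected, for $U=(U_i)_i$ we get
\[
\widehat C(X,U)=\prod_i\widehat C(X_i,U_i)\ .
\]
The functor $\Hom_G(T,-)$ preserves products, and directed unions distribute over products. Hence $E(X)=\prod_iE(X_i)$.
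\end{proof}

Recall from \cite[Sec.~3.4]{BCKW} that a covering $w\colon X'\to X$ is an equivariant map with the following properties:
\begin{enumerate}
\item It maps each coarse component isomorphically onto a coarse component.
\item The coarse structure of $X'$ is generated by the entourages $w^*U$, for $U$ in $\cU_X$. Here $w^*U$ consists of the pairs which lie in one component and map into $U$.
\item It maps bounded sets to bounded sets, and a bounded set meets only boundedly many components over any given component of $X$.
\end{enumerate}
The morphisms of $G\BC_{\mathrm{tr}}$ are spans $X\xleftarrow{w}X'\xrightarrow{f}X''$ in which $w$ is a covering and $f$ is proper, controlled and bornological. They are composed by pullback.

\begin{lem}\label{transfers}
$E$ admits transfers, that is, it extends to $G\BC_{\mathrm{tr}}$.
\end{lem}
\begin{proof}
We follow the argument for ordinary coarse homology in \cite{trans}. For a covering $w$ and a chain $y$ in $\widehat C(X,U)$, define a chain on $(X',w^*U)$ by
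\[
(w^*y)(\Gamma,z,\sigma):=y(\Gamma,z,w\sigma)\ .
\]
It is locally finite by (3). A cell and its boundary lie in a single coarse component, and on each component of $X'$ the map $w^*$ is restriction to a component of $X$ followed by an isomorphism. So $w^*$ is an equivariant chain map. It is compatible with the composition of coverings.

A cell in the pullback of $w$ along a morphism $f$ is the same as a pair of cells with the same push-forward to $X$. This gives the base change formula $w^*f_*=f'_*w'^*$. Hence sending a span to $f_*w^*$ defines a functor from the homotopy category of $G\BC_{\mathrm{tr}}$ to chain complexes. The inclusion of $G\BC$ sends $f$ to a span whose left leg is the identity of the underlying coarse space, and this span is sent to $f_*$.
\end{proof}

\subsection{Forcing continuity}

A subset of $X$ is locally finite if it meets every bounded set in a finite set. We define
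\[
E^c(X):=\colim_{F}E(F)\ ,
\]
where $F$ runs over the invariant locally finite subsets of $X$. This is a subcomplex of $E(X)$, and it is all of $E(X)$ if the bounded sets of $X$ are finite.

\begin{theorem}\label{Ec}
$E^c$ is an equivariant coarse homology theory which is strong, continuous and strongly additive, and which admits transfers.
\end{theorem}
\begin{proof}
By \cite[Sec.~5.1 and 6.2]{BCKW}, the functor $E^c$ is continuous and inherits from $E$ the four axioms of a coarse homology theory and the existence of transfers. It also inherits strong additivity, since filtered colimits distribute over products in $\bD(k)$. So Proposition~\ref{theory} and Lemmas~\ref{additive} and \ref{transfers} give everything except strongness.

For strongness we must show that $E^c(X)\simeq0$ if $X$ has an endomorphism $f$ as in \eqref{swindle} which induces the identity of the coarse motive of $X$. If $F$ is locally finite, then so is $\bigcup_mf^m(F)$. Hence $s$ preserves $E^c(X)$. Since $E^c$ is a coarse homology theory, $f_*$ is the identity on the homology of $E^c(X)$, and \eqref{swindle} shows that this homology vanishes.
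\end{proof}

\section{Complexes of large depth}\label{sec:depth}

\subsection{Cell complexes}

Let $X$ be a graph with an action of a group $H$.

\begin{ddd}
A cell complex over $X$ is a non-negatively graded complex $B$ of $kH$-modules with a $k$-basis of cells which is permuted freely by $H$. Every cell $b$ has a carrier $|b|$, which is a finite, non-empty and connected subset of $X$. We require:
\begin{enumerate}
\item $|hb|=h|b|$ for $h$ in $H$, and $|b'|\subseteq|b|$ if $b'$ occurs in $\partial b$.
\item The carrier of a $0$-cell is a point, and sending every $0$-cell to $1$ defines an augmentation.
\end{enumerate}
The complex is $\lambda$-controlled if the carrier of every $n$-cell has at most $\lambda^n$ points. It is of finite type if it has finitely many orbits of cells in each degree.
\end{ddd}

Let $B$ be a $\lambda$-controlled cell complex over $X$. Let $D$ be an augmented complex of $kH$-modules with subcomplexes $D(A)$ for the finite subsets $A$ of $X$, which increase with $A$ and satisfy $hD(A)=D(hA)$.

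\begin{lem}\label{carriers}
Assume that $D(A)$ is exact in degree $n-1$ whenever $A$ is non-empty and connected with at most $\lambda^n$ points. Then there is an equivariant chain map $\phi\colon B\to D$ which preserves the augmentations and satisfies $\phi(b)\in D(|b|)$ for all cells $b$.
\end{lem}
\begin{proof}
We choose $\phi(b)$ for one cell in each orbit, by induction on the degree. This is possible because $\phi(\partial b)$ is a cycle in $D(|b|)$.
\end{proof}

By Lemma~\ref{exact}, the assumption holds for $D=C(X)$.

Let $B$ be a non-negatively graded complex of finitely generated free $kH$-modules. Its dual $B^\vee:=\Hom_H(B,kH)$ is the complex of finitely supported cochains. The complex $\widehat B$ of infinite chains is the $k$-linear dual of $B^\vee$.

\begin{ddd}
$B$ has depth $\ge d$ if $H^q(B^\vee)=0$ for all $q<d$.
\end{ddd}

\begin{lem}\label{depth}
Assume that $B$ has depth $\ge d$.
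\begin{enumerate}
\item $H_q(\widehat B)=0$ for $q<d$.
\item The complex induced from $B$ along an injective homomorphism has depth $\ge d$.
\item If a complex $B'$ over $H'$ has depth $\ge d'$, then the complex $B\otimes_kB'$ over $H\times H'$ has depth $\ge d+d'$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion follows by duality. The dual of an induced complex is a direct sum of copies of $B^\vee$, which gives the second. The third follows from the K\"unneth formula, since $(B\otimes B')^\vee=B^\vee\otimes B'^\vee$.
\end{proof}

\subsection{Raising the depth}

Let $K$ be an infinite group with a finite symmetric generating set $S$, and let $\mu\colon K\times K\to K$ be an injective homomorphism. We consider $K$ as a graph in which $g$ is adjacent to $gs$ for $s$ in $S$, and on which $K$ acts from the left. Choose $L\ge1$ such that $\mu(s,1)$ and $\mu(1,s)$ have word length at most $L$ for all $s$ in $S$. Let $m$ be the number of points in a ball of radius $L$, and set
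\begin{equation}\label{lambda}
\lambda:=4m^2\ .
\end{equation}

\begin{theorem}\label{deep}
For every field $k$ and every $d\ge1$ there is a $\lambda$-controlled cell complex of finite type over $K$ which has depth $\ge d$.
\end{theorem}
\begin{proof}
By induction on $d$ we construct a cell complex $B$ of finite type and of depth $\ge d$ with the following two properties, which imply that it is $\lambda$-controlled:
\begin{enumerate}
\item[(i)] Every $1$-cell has boundary $v'-v$ and carrier $|v|\cup|v'|$ for some $0$-cells $v,v'$.
\item[(ii)] For $n\ge2$, the carrier of every $n$-cell has at most $\lambda^{n-1}/m$ points.
\end{enumerate}
For $d=1$ we take the Cayley graph, with one $1$-cell from $g$ to $gs$ for every pair $(g,s)$. It has depth $\ge1$ because it is infinite and connected. Assume now that $B$ has been constructed for $d$.

\emph{Step 1: a complex over $K\times K$.} Let $A$ be the part of $B$ in degrees $0$ and $1$. Define a complex $J$ by $J_n:=B_{n+1}$ for $n\ge1$ and $J_0:=0$, with differential $-\partial$. The differential $B_2\to B_1$ gives a chain map $j\colon J\to A$ with $\Cone(j)=B$. The complex $A$ has depth $\ge1$ since $H^0(A^\vee)=H^0(B^\vee)$, and $J$ has depth $\ge1$ since $J_0=0$. We set
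\[
\Psi:=\Cone\bigl(j\otimes j\colon J\otimes J\to A\otimes A\bigr)\ .
\]
The factorisation $J\otimes J\to A\otimes J\to A\otimes A$ yields an exact triangle
\[
B\otimes J\to\Psi\to A\otimes B
\]
in the homotopy category of complexes of free modules. By Lemma~\ref{depth}, the outer terms have depth $\ge d+1$. Hence so does $\Psi$.

The complex $\Psi$ has two kinds of cells. The cells $a\otimes a'$ of $A\otimes A$ have degree at most $2$, and we give them the carriers $|a|\times|a'|$. In addition, for cells $b,b'$ of $B$ of degrees $p,p'\ge2$ there is a cell $[b,b']$ of degree $p+p'-1\ge3$, and we give it the carrier $|b|\times|b'|$. The carriers of the faces of a cell are contained in its own carrier.

\emph{Step 2: returning to $K$.} Let $B'$ be induced from $\Psi$ along $\mu$. It has depth $\ge d+1$. To the cell $g\otimes e$ we assign the set $g\mu(|e|)$. The points $x,y$ assigned to the two ends of a $1$-cell have distance at most $L$. We choose, equivariantly, a sequence $x=x_0,\dots,x_L=y$ of adjacent points, allowing repetitions. We subdivide the $1$-cell into $L$ new $1$-cells, with new $0$-cells carried by $x_1,\dots,x_{L-1}$. The cells of degree $\ge2$ are kept, and the boundary of a $2$-cell is subdivided accordingly.

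Call the resulting complex $B''$. The subdivision map $B'\to B''$ is split injective in each degree and has a contractible cokernel. So $B''$ has depth $\ge d+1$.

We define the carriers of the $1$-cells of $B''$ as in (i). As the carrier of a cell $g\otimes e$ of degree $\ge2$ we take the $L$-neighbourhood of $g\mu(|e|)$. It contains the carriers of all faces, including the new ones. It is connected, because any two points of $|e|$ are joined within $|e|$ by steps of the form $(s,1)$ and $(1,s)$.

It remains to check (ii). The carrier of a $2$-cell has at most $4m=\lambda/m$ points. The carrier of a cell of degree $n=p+p'-1$ coming from $[b,b']$ has at most
\[
m\cdot\frac{\lambda^{p-1}}{m}\cdot\frac{\lambda^{p'-1}}{m}=\frac{\lambda^{n-1}}{m}
\]
points. Thus $B''$ is the required complex for $d+1$.
\end{proof}

\section{Assembly maps}\label{sec:assembly}

\subsection{Orbits with finite stabilisers}

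Let $G$ and $K$ be as in Theorem~\ref{mainA}. We apply Section~\ref{sec:theories} with $k=\Q$, with $\lambda$ from \eqref{lambda}, with $V=\Q$ in degree $0$, and with $T$ a free resolution of $\Q$ over $\Q G$. By Theorem~\ref{Ec},
\[
M:=E^c(G_{can,min}\otimes(-)_{min,max})\colon G\Orb\to\bD(\Q)
\]
is a CP-functor.

An invariant locally finite $0$-chain $y$ on $X$ determines a class $[y]$ in $H_0(E(X))$, represented by $T\to\Q\xrightarrow{y}\widehat C(X,U)$. The diagonal is an invariant locally finite subset of $G_{can,min}\otimes G_{min,max}$. We let $\xi$ in $H_0(M(G))$ be the class of the sum of its points.

\begin{lem}\label{finite}
The restriction of $M$ to $G_{\Fin}\Orb$ is equivalent to the constant functor with value $\Q$, by an equivalence which sends $\xi$ to $1$.
\end{lem}
\begin{proof}
Let $H$ be a finite subgroup. The non-empty invariant locally finite subsets of $G_{can,min}\otimes(G/H)_{min,max}$ are the sets
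\[
F=\{(gx,gH)\mid g\in G,\ x\in F_0\}\ ,
\]
where $F_0$ is a finite non-empty subset of $G$ with $HF_0=F_0$. The space $F$ has a largest entourage $U$, and the components of $(F,U)$ are the cliques $gF_0\times\{gH\}$. So $\widehat C(F,U)$ is coinduced from the $H$-complex $C(F_0)$, which is a resolution of $\Q$ by Lemma~\ref{exact}. We get
\[
E(F)\cong\Hom_H(T,C(F_0))\simeq\Hom_H(T,\Q)\simeq\Q\ .
\]
This equivalence sends $[y]$ to the sum of the coefficients of $y$ over $F_0$. That sum equals $|H|\,t(y)$, where $t(y)$ is the sum of the coefficients over representatives of the $G$-orbits in $F$.

It follows that $E(F)$ has homology only in degree $0$, and that $[y]\mapsto t(y)$ is an isomorphism $H_0(E(F))\cong\Q$. Since $G$ acts freely on these sets $F$, the number $t(y)$ is preserved by every equivariant map between them. The isomorphisms are therefore compatible with enlarging $F$ and with the morphisms of $G_{\Fin}\Orb$. This proves the lemma, because a functor with values in the heart of $\bD(\Q)$ is determined by its homology.
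\end{proof}

The category $G_{\Fin}\Orb$ is connected, and its nerve has the rational homology of $G$. So Lemma~\ref{finite} proves Assertion (a) of Theorem~\ref{mainA}, and shows that $\xi$ generates $H_0$ of the domain of the assembly map.

\subsection{Vanishing of the generator}

The assembly map sends $\xi$ to the class of the chain
\[
y_G:=\sum_{g\in G}g
\]
in $H_0(M(*))=H_0(E(G_{can,min}))$. Let $U$ be the entourage of all pairs $(g,g)$ and $(g,gs)$ with $s$ in $S$. We consider $G$ as the graph $(G,U)$. It has bounded degree, but it need not be connected.

\begin{lem}\label{universal}
There is a $\lambda$-controlled cell complex $P$ of finite type over $G$ with $P_0=\Q G$ and the following property. If $A$ is non-empty and connected with at most $\lambda^n$ points, then the subcomplex $P(A)$ of cells with carrier in $A$ is exact in degree $n-1$.
\end{lem}
\begin{proof}
Assume that $P$ has been constructed in degrees less than $n$, where $n\ge1$. There are finitely many orbits of connected sets $A$ with at most $\lambda^n$ points, and $P_{n-1}(A)$ is finite-dimensional for each of them. We choose one set $A$ in each orbit and a basis of the cycles in $P_{n-1}(A)$. For each basis element we add a free orbit of $n$-cells, generated by a cell with this boundary and with carrier $A$.
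\end{proof}

\begin{prop}\label{vanish}
The class $[y_G]$ in $H_0(E(G_{can,min}))$ is zero.
\end{prop}
\begin{proof}
Lemma~\ref{carriers} gives a chain map $P\to C(G,U)$. It respects carriers, so it extends to an equivariant map $\widehat P\to\widehat C(G,U)$, and it is the identity in degree $0$. It thus suffices to show that the chain map $\eta\colon T\to\Q\xrightarrow{y_G}\widehat P$ is equivariantly null-homotopic.

Fix $d$. We induce the complex from Theorem~\ref{deep} from $K$ to $G$. This gives a $\lambda$-controlled cell complex $B$ of finite type over $G$ of depth $\ge d$. Lemmas~\ref{carriers} and \ref{universal} provide a chain map $B\to P$, which extends to $\widehat B\to\widehat P$. If $v$ is a $0$-cell of $B$, then the invariant chain $\sum_g gv$ is mapped to $y_G$. Hence $\eta$ factors through $\widehat B$. Since $T$ is free and $H_q(\widehat B)=0$ for $q<d$, there are equivariant maps $h\colon T_q\to\widehat P_{q+1}$ for $q<d$ such that
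\begin{equation}\label{system}
\partial h(w)+h(\partial w)=\eta(w)
\end{equation}
for all $w$ in $T$ of degree less than $d$.

We now let $d$ vary. Choose a $\Q G$-basis of $T$, and regard the coefficients of the chains $h(w)$, for $w$ in this basis, as unknowns. Evaluating \eqref{system} on the cells of $P$ gives a system of linear equations over $\Q$. Each equation involves only finitely many unknowns, because $P$ is of finite type. We have just shown that every finite subsystem has a solution. So the right-hand sides define a linear functional on the span of the left-hand sides, inside the vector space with the unknowns as a basis. Any extension of this functional solves the whole system, and hence is a null-homotopy of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Assertions (a) and (b) follow from Lemma~\ref{finite} and Proposition~\ref{vanish}. If $G$ is simple, then its only proper quotient is the trivial group. To see that $M$ is hereditary, we thus need a non-equivariant theory as in Theorem~\ref{Ec} whose value on the point is $M(*)$. We apply that theorem to the trivial group, with $T=\Q$ and $V=H_*(M(*))$. By Lemma~\ref{exact}, the value on the point is $\prod_qV_q[q]$, which is equivalent to $M(*)$.
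\end{proof}

\subsection{The coarse assembly map}

Let now $K$ be the subgroup of the first Grigorchuk group from Example~\ref{examples}, let $\lambda$ be as in \eqref{lambda}, and let $k=\F_2$. We apply Section~\ref{sec:theories} to the trivial group, with $T=k$, and with $V_q=k$ for $q\le0$ and $V_q=0$ for $q>0$. For a space $Y$ whose bounded sets are finite we get
\begin{equation}\label{H0}
H_0(E^c(Y))=\colim_{U\in\cU_Y}\ \prod_{n\ge0}H_n\bigl(\widehat C(Y,U;k)\bigr)\ .
\end{equation}

For a set $X$, let $\Delta(X)$ be the ordered chain complex of the full simplex on $X$. If $X$ is a metric space, let $\Delta^R(X)$ be the Rips subcomplex spanned by the simplices of diameter at most $R$. The ordinary coarse homology $H\cX_n(X;k)$ is the colimit over $R$ of the homology of the locally finite versions of these complexes.

Lemma~\ref{acyclic} gives a natural chain map $\pi\colon C\to\Delta$. It sends an $n$-cell to simplices in its image, and these have diameter less than $2\lambda^n$ by Lemma~\ref{models}. So for a discrete proper metric space $Y$ it induces a homomorphism
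\begin{equation}\label{detect}
H_0(E^c(Y))\to\prod_{n\ge0}H\cX_n(Y;k)\ .
\end{equation}

For a strong coarse homology theory, Bunke and Engel \cite{BE} construct the coarse assembly map. It is natural in the theory, and its target is the suspension of the value of the theory on $Y$; we suppress this suspension. We use the following result from \cite[Sec.~12--13]{BE}. If the theory is countably additive with a presentable target and $Y$ has bounded geometry, then the domain is naturally the colimit of the locally finite homology of the Rips complexes of $Y$, with coefficients in the value of the theory on a point. In particular, a transformation between such theories which is an equivalence on the point induces an equivalence between the domains.

Let $Y$ be a discrete metric space of bounded geometry.

\begin{lem}\label{image}
If a class in $H_0(E^c(Y))$ lies in the image of the coarse assembly map, then its image under \eqref{detect} has only finitely many non-zero components.
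\end{lem}
\begin{proof}
Let $C'$ and $E'^c$ be defined like $C$ and $E^c$, but with $1$ in place of $\lambda$. All models of $C'$ are cliques. Lemma~\ref{acyclic} gives a natural map $C'\to C$, and hence a transformation $E'^c\to E^c$. It is an equivalence on the point by Lemma~\ref{exact}. By Theorem~\ref{Ec} and the result just recalled, the image of the coarse assembly map of $E^c$ is contained in the image of $H_0(E'^c(Y))$.

The composite $C'\to C\to\Delta$ sends every cell to simplices contained in a clique. So all components of a class from $H_0(E'^c(Y))$ are represented by locally finite cycles in one Rips complex of $Y$. The underlying simplicial complex is finite-dimensional, so its locally finite homology vanishes in large degrees.
\end{proof}

It remains to construct a class with infinitely many non-zero components. Let $\tau$ be the involution of the graph $K\times K$ which exchanges the factors, and let $Z:=(K\times K)/\tau$ be the quotient graph. For $r\ge0$ we set
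\[
\widetilde Z_r:=\{(g,g')\in K\times K\mid d(g,g')>r\}\ ,\qquad Z_r:=\widetilde Z_r/\tau\ ,
\]
and we equip these sets with the metrics induced from $K\times K$ and $Z$.

Fix $n$, and let $B$ be a complex of depth $\ge n+1$ as in Theorem~\ref{deep}. The involution $\tau$ acts on $B\otimes B$. We give the cell $b\otimes b'$ the carrier $|b|\times|b'|$, and we let $N_r$ be the subcomplex of cells with carrier in $\widetilde Z_r$. Then $\tau$ acts freely on the cells of $N_r$, and $N_r$ is a $\lambda$-controlled cell complex over $\widetilde Z_r$ for the group $\langle\tau\rangle$.

We write $H^*_\tau(-)$ for the cohomology of $\langle\tau\rangle$ with coefficients in the complex of all cochains. Let $u$ in $H^n_\tau(B\otimes B)$ be the pullback of the generator of $H^n(\langle\tau\rangle;k)$ along the augmentation.

\begin{lem}\label{height}
The restriction of $u$ to $H^n_\tau(N_r)$ is non-zero for every $r$.
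\end{lem}
\begin{proof}
For a $0$-cell $v$ of $B$, the cell $v\otimes v$ gives an equivariant section of the augmentation. Hence $u\ne0$.

Let $D$ be the complex of those cochains on $B\otimes B$ on whose support the distance between $|b|$ and $|b'|$ is bounded. It is $\tau$-invariant and contains all cochains which vanish on $N_r$. If the restriction of $u$ were zero, then $u$ would come from the $n$-th cohomology of $\langle\tau\rangle$ with coefficients in $D$. It therefore suffices to show that $H^q(D)=0$ for $q\le n$.

The complex $D$ is the total complex of a first quadrant double complex. So it is enough to prove exactness in degrees $i\le n$ for the differential of the first factor. An element of bidegree $(i,j)$ is a family $(\alpha_{b'})$ of $i$-cochains on $B$, indexed by the $j$-cells, such that $\alpha_{b'}$ is supported within a fixed distance of $|b'|$. Write $b'=gb'_0$ with $b'_0$ in a finite set of orbit representatives. Then all the cochains $g^{-1}\alpha_{b'}$ lie in one finite-dimensional subspace of $B^\vee$. If they are cocycles, then they have primitives in one finite-dimensional subspace of $B^\vee$, since $B$ has depth $\ge n+1$. Translating these primitives back gives a primitive in $D$.
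\end{proof}

\begin{prop}\label{cycles}
For all $n$ and $r$ there is a chain $z_{n,r}$ in $C_n(Z_r)$, closed in the unaugmented complex, such that $\pi(z_{n,r})$ is not a boundary in $\Delta^R(Z_r)$ whenever $2\lambda^n\le R\le r/3$.
\end{prop}
\begin{proof}
Lemma~\ref{carriers} gives a $\tau$-equivariant chain map $\phi\colon N_r\to C(\widetilde Z_r)$. The set $\widetilde Z_r$ is non-empty and $\tau$ acts freely on it, so $\Delta(\widetilde Z_r)$ is a free resolution of $k$ over $k\langle\tau\rangle$. The map $\pi\phi$ preserves the augmentations. By Lemma~\ref{height}, it therefore induces a non-zero map
\[
H_n(N_r/\tau)\to H_n(\Delta(\widetilde Z_r)/\tau)\cong k\ ,
\]
where $/\tau$ denotes coinvariants. Choose a cycle $y$ of $N_r/\tau$ with non-zero image, and let $z_{n,r}$ be the image of $y$ under $N_r/\tau\to C(\widetilde Z_r)/\tau\to C(Z_r)$.

The involution moves every point of $\widetilde Z_r$ by more than $r\ge3R$. So a simplex of diameter at most $R$ in $Z_r$ has exactly two lifts of diameter at most $R$, and these are exchanged by $\tau$. In other words, $\Delta^R(Z_r)=\Delta^R(\widetilde Z_r)/\tau$. By the naturality of $\pi$ and since $R\ge2\lambda^n$, the chain $\pi(z_{n,r})$ corresponds to $\pi\phi(y)$. The latter is not a boundary even in $\Delta(\widetilde Z_r)/\tau$.
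\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
We take the theory $E^c$, which has the required properties by Theorem~\ref{Ec}. For each $r$ we choose a finite subset $A_r$ of $Z_r$ which contains the images of all cells of the chains $z_{n,r}$ with $n\le r$. We set
\[
Y:=\bigcup_{r\ge0}A_r\times\{2^r\}\subseteq Z\times\Z\ ,
\]
with the induced metric. The balls of $Z$ are images of balls of $K\times K$. So $Z\times\Z$ has bounded degree and uniformly subexponential growth. It has property~A by \cite{Tu}, and so does its subspace $Y$.

Let $U$ be the entourage of pairs at distance at most $1$. For every $n$, the sum $z_n:=\sum_{r\ge n}z_{n,r}$ is a cycle in $\widehat C(Y,U;k)$. By \eqref{H0}, the sequence $(z_n)_n$ defines a class in $H_0(E^c(Y))$.

Suppose that the $n$-th component of its image under \eqref{detect} vanishes. Then $\pi(z_n)$ bounds a locally finite chain of simplices of diameter at most $R$, for some $R\ge2\lambda^n$. For large $r$, the set $A_r\times\{2^r\}$ has distance greater than $R$ from the rest of $Y$. Hence $\pi(z_{n,r})$ is a boundary in $\Delta^R(Z_r)$ for all large $r$. This contradicts Proposition~\ref{cycles}.

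Thus all components are non-zero. By Lemma~\ref{image}, the class is not in the image of the coarse assembly map.
\end{proof}

\begin{thebibliography}{BEKW20b}

\bibitem[Bar18]{Bar} A.~Bartels. $K$-theory and actions on Euclidean retracts. \emph{Proceedings of the ICM 2018}. arXiv:1801.00020.

\bibitem[BR07]{BR} A.~Bartels and D.~Rosenthal. On the $K$-theory of groups with finite asymptotic dimension. \emph{J. Reine Angew. Math.}, 612:35--57, 2007.

\bibitem[BG84]{BG} K.~S. Brown and R.~Geoghegan. An infinite-dimensional torsion-free $FP_\infty$ group. \emph{Invent. Math.}, 77:367--381, 1984.

\bibitem[Bun24]{Bun} U.~Bunke. Finite asymptotic dimension and the coarse assembly map. arXiv:2412.10746.

\bibitem[BCKW]{BCKW} U.~Bunke, D.-C. Cisinski, D.~Kasprowski, and C.~Winges. Controlled objects in left-exact $\infty$-categories and the Novikov conjecture. arXiv:1911.02338.

\bibitem[BE]{BEtop} U.~Bunke and A.~Engel. Topological equivariant coarse $K$-homology. arXiv:2011.13271.

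\bibitem[BE20]{BE} U.~Bunke and A.~Engel. Coarse assembly maps. \emph{J. Noncommut. Geom.}, 14:1245--1303, 2020.

\bibitem[BEKW19]{fdc} U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges. Coarse homology theories and finite decomposition complexity. \emph{Algebr. Geom. Topol.}, 19:3033--3074, 2019.

\bibitem[BEKW20a]{equi} U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges. Equivariant coarse homotopy theory and coarse algebraic $K$-homology. In \emph{$K$-theory in algebra, analysis and topology}, pages 13--104. Amer. Math. Soc., 2020.

\bibitem[BEKW20b]{desc} U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges. Injectivity results for coarse homology theories. \emph{Proc. Lond. Math. Soc. (3)}, 121:1619--1684, 2020.

\bibitem[BEKW20c]{trans} U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges. Transfers in coarse homology. \emph{M\"unster J. Math.}, 13:353--424, 2020.

\bibitem[CP95]{CP} G.~Carlsson and E.~K. Pedersen. Controlled algebra and the Novikov conjectures for $K$- and $L$-theory. \emph{Topology}, 34:731--758, 1995.

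\bibitem[DFW03]{DFW} A.~Dranishnikov, S.~Ferry, and S.~Weinberger. Large Riemannian manifolds which are flexible. \emph{Ann. of Math. (2)}, 157:919--938, 2003.

\bibitem[EM53]{EM} S.~Eilenberg and S.~Mac Lane. Acyclic models. \emph{Amer. J. Math.}, 75:189--199, 1953.

\bibitem[Gan12]{Gan} G.~Gandini. Cohomological invariants and the classifying space for proper actions. \emph{Groups Geom. Dyn.}, 6:659--675, 2012.

\bibitem[Gri98]{Gri} R.~I. Grigorchuk. An example of a finitely presented amenable group not belonging to the class $EG$. \emph{Sb. Math.}, 189:75--95, 1998.

\bibitem[GTY12]{GTY} E.~Guentner, R.~Tessera, and G.~Yu. A notion of geometric complexity and its application to topological rigidity. \emph{Invent. Math.}, 189:315--357, 2012.

\bibitem[dlH00]{dlH} P.~de la Harpe. \emph{Topics in geometric group theory}. University of Chicago Press, 2000.

\bibitem[Hig00]{Hig} N.~Higson. Bivariant $K$-theory and the Novikov conjecture. \emph{Geom. Funct. Anal.}, 10:563--581, 2000.

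\bibitem[HK01]{HK} N.~Higson and G.~Kasparov. $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.}, 144:23--74, 2001.

\bibitem[HLS02]{HLS} N.~Higson, V.~Lafforgue, and G.~Skandalis. Counterexamples to the Baum--Connes conjecture. \emph{Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem[JM13]{JM} K.~Juschenko and N.~Monod. Cantor systems, piecewise translations and simple amenable groups. \emph{Ann. of Math. (2)}, 178:775--787, 2013.

\bibitem[Kas15]{Kas} D.~Kasprowski. On the $K$-theory of groups with finite decomposition complexity. \emph{Proc. Lond. Math. Soc. (3)}, 110:565--592, 2015.

\bibitem[Kro93]{Kro} P.~H. Kropholler. On groups of type $(FP)_\infty$. \emph{J. Pure Appl. Algebra}, 90:55--67, 1993.

\bibitem[MB15]{MB} N.~Matte Bon. Topological full groups of minimal subshifts with subgroups of intermediate growth. \emph{J. Mod. Dyn.}, 9:67--80, 2015.

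\bibitem[Mat06]{Mat} H.~Matui. Some remarks on topological full groups of Cantor minimal systems. \emph{Internat. J. Math.}, 17:231--251, 2006.

\bibitem[Ope26a]{OA1} OpenAI. A torsion-free counterexample to reduced Baum--Connes injectivity. Preprint, github.com/openai/math, 2026.

\bibitem[Ope26b]{OA2} OpenAI. A counterexample to the coarse Novikov conjecture. Preprint, github.com/openai/math, 2026.

\bibitem[RTY14]{RTY} D.~A. Ramras, R.~Tessera, and G.~Yu. Finite decomposition complexity and the integral Novikov conjecture for higher algebraic $K$-theory. \emph{J. Reine Angew. Math.}, 694:129--178, 2014.

\bibitem[Tu01]{Tu} J.-L. Tu. Remarks on Yu's ``property A'' for discrete metric spaces and groups. \emph{Bull. Soc. Math. France}, 129:115--139, 2001.

\bibitem[Yu98]{Yu98} G.~Yu. The Novikov conjecture for groups with finite asymptotic dimension. \emph{Ann. of Math. (2)}, 147:325--355, 1998.

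\bibitem[Yu00]{Yu00} G.~Yu. The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space. \emph{Invent. Math.}, 139:201--240, 2000.

\end{thebibliography}

\end{document}
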